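\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Tilting modules of ultra strongly quasihereditary algebras]{The tilting and injective modules of an ultra strongly quasihereditary algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10. Secondary 16S50, 16W70.}
\keywords{Ultra strongly quasihereditary algebras, tilting modules, costandard filtrations}

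\begin{abstract}
Conde showed that the indecomposable tilting modules over an ultra strongly quasihereditary algebra are the terms of the unique costandard filtrations of certain injective modules, and that the corresponding quotients are the indecomposable injectives. We give a short proof of this theorem. It rests on the computation of one socle, obtained by lifting maps out of standard modules.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The quasihereditary algebras of Cline, Parshall and Scott (\cite{CPS}) are the finite-dimensional algebras which carry a highest weight theory. By a construction of Auslander (\cite{Aus}) and a theorem of Dlab and Ringel (\cite{DRsemi}), every finite-dimensional algebra is of the form $\xi R\xi$, for an idempotent $\xi$ in a quasihereditary algebra $R$. The basic version of Auslander's algebra $R$ is called the Auslander-Dlab-Ringel algebra.

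In \cite{Conde}, Conde found that much of the structure of this algebra is governed by two axioms:
\begin{enumerate}
\item[(A1)] every non-simple standard module has a standard module as its radical;
\item[(A2)] the injective hull of every simple standard module has a $\Delta$-filtration.
\end{enumerate}
She called a quasihereditary algebra with these properties \emph{ultra strongly quasihereditary}. Our purpose is to give a simpler proof of her main theorem (\cite[Theorem 5.5 and Proposition 5.8]{Conde}), including the existence of the labelling in which it is stated.

\begin{thma}[Conde]
The simple modules over an ultra strongly quasihereditary algebra can be labelled by pairs $(i,j)$, $1\leq i\leq n$, $1\leq j\leq l_i$, in such a way that $\Rad\Delta(i,j)\cong\Delta(i,j+1)$ for $j<l_i$ and $\Delta(i,l_i)$ is simple. Write $Q_{i,j}$ and $T(i,j)$ for the indecomposable injective and tilting modules with label $(i,j)$. Then $Q_{i,l_i}$ is a tilting module, and it has exactly one $\nabla$-filtration, which is of the form
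\[
0\subset T(i,l_i)\subset\cdots\subset T(i,j)\subset\cdots\subset T(i,1)=Q_{i,l_i}.
\]
Furthermore, $Q_{i,l_i}/T(i,j+1)\cong Q_{i,j}$ for $1\leq j<l_i$.
\end{thma}

The proof in \cite[\S 5]{Conde}, to which the later papers \cite{CondeDelta} and \cite{CE} refer, is the only one we have seen. It works from the top of the chain downwards. The labelling comes from an auxiliary partial order, and the isomorphism $Q_{i,l_i}\cong T(i,1)$ from Brauer--Humphreys reciprocity. The chain is then built from Ringel's exact sequences $0\to Y(x)\to T(x)\to\nabla(x)\to 0$. Its uniqueness is proved with minimal approximations and a dimension count over $\End_B(\nabla(x))$, and uniqueness is used in turn to show that the quotients are indecomposable.

We start instead with the quotients. Let $D$ be the lowest nonzero term of a $\Delta$-filtration of $Q=Q_{i,l_i}$, and let $U\neq Q$ be any term of any $\nabla$-filtration of $Q$. Every map from a standard module to $Q/U$ lifts to $Q$, where it lands in the uniserial module $D$. Hence $Q/U$ has a simple socle, and this leaves only one choice for the term above $U$. The shape of the filtration, its uniqueness and the indecomposability of the quotients all follow from this observation. The auxiliary order, reciprocity, Ringel's sequences, approximations and endomorphism rings are no longer needed.

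Some ingredients are taken from earlier work. Factoring out $D$ is a step in the proof of \cite[Proposition 5.3]{Conde}, a result for which Conde credits her referee. The fact that $D$ contains all images of standard modules appears in the proof of \cite[Proposition 3.8]{CondeDelta}. There it is deduced from the results of \cite{Conde}, whereas we prove it directly and use it as a starting point. As in \cite{Conde}, the terms of the chain are tilting because $\F(\Delta)$ is closed under submodules, and the quotients are injective because modules in $\F(\nabla)$ have injective dimension at most one. These two facts are due to Dlab and Ringel (\cite[Lemma 4.1*]{DR}), and we include the few lines which prove the cases we need. Our contribution is the socle argument and the deduction of the theorem from it.

The paper is organised as follows. Section \ref{sec:prelim} fixes notation and lists the general facts on quasihereditary algebras that we assume. In Section \ref{sec:standard} we locate the standard modules inside the injectives and obtain the labelling. The rest of the theorem is proved in Section \ref{sec:tilting}.

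\section{Preliminaries}
\label{sec:prelim}
Let $B$ be a finite-dimensional algebra over an arbitrary field. We work with finite-dimensional left $B$-modules.

\subsection{Standard and costandard modules}
Let the simple modules $L_x$ be indexed by a poset $(\Phi,\sqsubseteq)$, and let $P_x$ and $Q_x$ be the projective cover and the injective hull of $L_x$. Say that a module is \emph{bounded by $x$} if each of its composition factors $L_y$ satisfies $y\sqsubseteq x$. The \emph{standard module} $\Delta(x)$ is the largest quotient of $P_x$ bounded by $x$, and the \emph{costandard module} $\nabla(x)$ is the largest submodule of $Q_x$ bounded by $x$. Thus $\Delta(x)$ has top $L_x$ and $\nabla(x)$ has socle $L_x$.

A \emph{$\Delta$-filtration} of $M$ is a chain of submodules from $0$ to $M$ whose factors are isomorphic to standard modules, and $\F(\Delta)$ is the class of modules admitting one. We use \emph{$\nabla$-filtration} and $\F(\nabla)$ in the same way. Uniqueness of a filtration always means uniqueness as a chain of submodules.

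\subsection{Quasihereditary algebras}
Assume from now on that $B$ is quasihereditary with respect to $(\Phi,\sqsubseteq)$, in the sense of \cite{DR}. We need two basic properties of all such algebras (\cite[\S 1, in particular Theorem 1]{DR}):
\begin{enumerate}
\item[(Q1)] $Q_x\in\F(\nabla)$ and $[\nabla(x):L_x]=1$ for all $x\in\Phi$;
\item[(Q2)] $\Ext^1_B(\Delta(x),N)=0$ for all $x\in\Phi$ and all $N\in\F(\nabla)$.
\end{enumerate}

The modules in $\F(\Delta)\cap\F(\nabla)$ are called \emph{tilting}. By \cite{Ringel}, up to isomorphism there is exactly one indecomposable tilting module which is bounded by $x$ and has $L_x$ as a composition factor of multiplicity one. It is denoted by $T(x)$. We use this result only to name the modules that we find.

\section{The standard modules and their labels}
\label{sec:standard}
Suppose that $B$ satisfies (A1) and (A2). We begin with three consequences of (A1), of which the first two are known (see \cite[Lemma 5.2]{Conde} and \cite[Lemma 4.1*]{DR}).

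\begin{lem}
\label{lem:sub}
Let $x\in\Phi$ and $M\in\F(\Delta)$. Then:
\begin{enumerate}
\item $\Delta(x)$ is uniserial, and its nonzero submodules are standard;
\item every submodule of $M$ lies in $\F(\Delta)$;
\item every nonzero map $f:\Delta(x)\to M$ is monic.
\end{enumerate}
\end{lem}
\begin{proof}
Every proper submodule of $\Delta(x)$ is contained in $\Rad\Delta(x)$, so (1) follows from (A1) by induction on the length. For (2), intersect the submodule with a $\Delta$-filtration of $M$. The resulting factors embed in standard modules, so they are standard or zero. For (3), note that $\Ima f$ has a standard quotient by (2). This quotient has top $L_x$, so it is $\Delta(x)$. Comparing lengths, we see that $f$ is monic.
\end{proof}

Let $S_1,\ldots,S_n$ be the simple standard modules, up to isomorphism. By (A2), we may choose a $\Delta$-filtration of the injective hull $E_i$ of $S_i$. Let $D_i$ be its lowest nonzero term, so that $D_i$ is standard and $E_i/D_i\in\F(\Delta)$.

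\begin{lem}
\label{lem:trace}
Every map $f:\Delta(x)\to E_i$ has its image in $D_i$.
\end{lem}
\begin{proof}
If $f\neq 0$, then $\Ima f$ and $D_i$ both contain the simple socle of $E_i$. So the composite $\Delta(x)\to E_i\to E_i/D_i$ is not monic. By Lemma \ref{lem:sub}(3), it is zero.
\end{proof}

This gives the labelling. Let $l_i$ be the length of $D_i$. By Lemma \ref{lem:sub}(1), the modules
\[
D_{i,j}:=\Rad^{j-1}D_i,\qquad 1\leq i\leq n,\quad 1\leq j\leq l_i,
\]
are standard, and they are all the nonzero submodules of the $D_i$. They are pairwise non-isomorphic, since the socle determines $i$ and the length then determines $j$. Conversely, the socle of any standard module is some $S_i$, again by Lemma \ref{lem:sub}(1). So that module embeds in $E_i$, and hence in $D_i$ by Lemma \ref{lem:trace}.

We may therefore identify $\Phi$ with the set of these pairs $(i,j)$, so that $\Delta(i,j)\cong D_{i,j}$. Then $\Rad\Delta(i,j)\cong\Delta(i,j+1)$ for $j<l_i$, while $\Delta(i,l_i)\cong S_i$ and $Q_{i,l_i}=E_i$. These properties determine the labels up to renumbering the $S_i$, so they are the labels of \cite{Conde}. Put $D_{i,l_i+1}:=0$. Since $D_{i,j}/D_{i,j+1}\cong L_{i,j}$ and $D_{i,j}$ is bounded by $(i,j)$, we have
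\begin{equation}
\label{eq:order}
(i,l_i)\sqsubset\cdots\sqsubset(i,2)\sqsubset(i,1).
\end{equation}

\section{Injective and tilting modules}
\label{sec:tilting}
Fix $i$, and write $Q=Q_{i,l_i}$ and $D=D_i$. By (A2) and (Q1), the module $Q$ is tilting. The next result is the central step: the quotient of $Q$ by a term of a $\nabla$-filtration can be read off from the intersection of that term with $D$.

\begin{prop}
\label{prop:quotient}
Let $U\neq Q$ be a term of a $\nabla$-filtration of $Q$. Then $U\cap D=D_{i,j+1}$ for some $1\leq j\leq l_i$, and $Q/U\cong Q_{i,j}$.
\end{prop}
\begin{proof}
As $U\in\F(\nabla)$, property (Q2) shows that every map from a standard module to $Q/U$ lifts to $Q$. Any simple submodule of $Q/U$ is the image of such a map. So Lemma \ref{lem:trace} gives
\[
0\neq\Soc(Q/U)\subseteq(D+U)/U\cong D/(U\cap D).
\]
Hence $U\cap D=D_{i,j+1}$ for some $1\leq j\leq l_i$, and $\Soc(Q/U)\cong\Soc(D/D_{i,j+1})\cong L_{i,j}$.

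It remains to see that $Q/U$ is injective. For $x\in\Phi$, there is an exact sequence
\[
\Hom_B(\Delta(x),Q/U)\longrightarrow\Hom_B(\Rad\Delta(x),Q/U)\longrightarrow\Ext^1_B(L_x,Q/U)\longrightarrow 0,
\]
where the final zero comes from (Q2), as $Q/U\in\F(\nabla)$. Since $\Rad\Delta(x)$ is standard or zero, any map $\Rad\Delta(x)\to Q/U$ lifts to $Q$, and the lift extends to $\Delta(x)$ because $Q$ is injective. So the first arrow is onto, and $\Ext^1_B(L_x,Q/U)=0$ for all $x$.
\end{proof}

We can now complete the proof of the theorem in the Introduction.

\begin{thm}
\label{thm:main}
The module $Q=Q_{i,l_i}$ has exactly one $\nabla$-filtration. It has the form
\[
0=U_{l_i+1}\subset U_{l_i}\subset\cdots\subset U_1=Q,
\]
where $U_j/U_{j+1}\cong\nabla(i,j)$, $Q/U_{j+1}\cong Q_{i,j}$ and $U_j\cong T(i,j)$ for $1\leq j\leq l_i$.
\end{thm}
\begin{proof}
Let $U\subset V$ be consecutive terms of any $\nabla$-filtration of $Q$. By Proposition \ref{prop:quotient}, we have $U\cap D=D_{i,j+1}$ and $Q/U\cong Q_{i,j}$ for some $j$. The costandard module $V/U$ then has socle $L_{i,j}$, so $V/U\cong\nabla(i,j)$. By the definition of $\nabla(i,j)$, it must be the largest submodule of $Q/U$ bounded by $(i,j)$. Thus $U$ determines $V$, and the filtration is unique.

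The submodules $V/U$ and $(D+U)/U$ both contain the socle of $Q/U$. Their intersection, which is isomorphic to $(V\cap D)/D_{i,j+1}$, is therefore nonzero. It is also bounded by $(i,j)$, so \eqref{eq:order} forces $V\cap D=D_{i,j}$. Starting from $0$, the terms of the filtration thus meet $D$ in $D_{i,l_i+1},D_{i,l_i},\ldots,D_{i,1}$ successively, and by Proposition \ref{prop:quotient} only $Q$ contains $D$. Calling these terms $U_{l_i+1},U_{l_i},\ldots,U_1$, we have the first two isomorphisms.

Finally, $U_j$ lies in $\F(\Delta)$ by Lemma \ref{lem:sub}(2), and it is indecomposable because its socle is simple. It is filtered by $\nabla(i,l_i),\ldots,\nabla(i,j)$, each occurring once. So it is tilting, it is bounded by $(i,j)$, and $[U_j:L_{i,j}]=1$, by \eqref{eq:order} and (Q1). That is, $U_j\cong T(i,j)$.
\end{proof}

The supplementary statements in \cite[Lemma 5.7 and Proposition 5.8]{Conde} follow at once. The first of them shows that the quotient $Q_{i,l_i}/T(i,j+1)$ does not depend on the choice of an embedding.

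\begin{cor}
Let $1\leq j\leq l_i$, and put $Q_{i,0}:=0$. Then:
\begin{enumerate}
\item $U_j$ is the largest submodule of $Q$ bounded by $(i,j)$, and hence the only one isomorphic to $T(i,j)$;
\item $Q_{i,j}/\nabla(i,j)\cong Q_{i,j-1}$, and $Q_{i,j}$ has exactly one $\nabla$-filtration.
\end{enumerate}
\end{cor}
\begin{proof}
If a submodule of $Q$ is not contained in $U_j$, then $j>1$ and its image in $Q/U_j\cong Q_{i,j-1}$ contains $L_{i,j-1}$. So it is not bounded by $(i,j)$, which proves (1). The isomorphism in (2) is $(Q/U_{j+1})/(U_j/U_{j+1})\cong Q/U_j$. The preimage of a $\nabla$-filtration of $Q/U_{j+1}$ continues $U_{l_i+1}\subset\cdots\subset U_{j+1}$ to a $\nabla$-filtration of $Q$, and this gives uniqueness.
\end{proof}

We end with a remark on the axioms.

\begin{rem}
In \cite{CondeDelta} and \cite{CE}, axiom (A1) is replaced by the weaker condition that $\Rad\Delta(x)\in\F(\Delta)$ for all $x$. Those papers refer to \cite[\S 2.5.1]{Thesis} for the fact that the same class of algebras results. This too can be seen quickly. The weaker condition still implies that $\F(\Delta)$ is closed under submodules (\cite[Lemma 4.1*]{DR}), so Lemma \ref{lem:sub}(3) holds with the same proof. Suppose that a $\Delta$-filtration of $\Rad\Delta(x)$ had at least two factors, beginning with $0\subset X\subset Y$. A simple submodule $S$ of $Y/X$ lies in $\F(\Delta)$, so it is standard, and its injective hull $E$ lies in $\F(\Delta)$ by (A2). Extending $S\to E$ to $\Delta(x)/X$ gives a nonzero map $\Delta(x)\to E$ which kills $X$, a contradiction. So (A1) holds, and the theorem applies under either definition.
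\end{rem}

\end{document}
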